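\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\IT{{\mathbb T}}
\def\IS{{\mathbb S}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{A family of smooth flows with variable Hurst exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $H\in(0,1)$ we construct a $C^\infty$ volume preserving flow on a closed manifold in which the time integrals of all smooth observables satisfy the central limit theorem with a normalization that is regularly varying of index $H$. Moreover, they converge to a multiple of the fractional Brownian motion with Hurst exponent $H$. For $H>1/4$ the normalization can be taken to be exactly $T^H$, and for $H>1/2$ we also obtain diffeomorphisms. This answers a question of Dolgopyat, Dong, Kanigowski and N\'andori for every index except zero.
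\end{abstract}

\centerline{AMS classification numbers: 37A50, 37C40, 60F17, 60G22}

\centerline{Keywords: Central limit theorem, fractional Brownian motion, flat points}

\section{Introduction}
\label{secI}

If the initial point of a flow is chosen at random, the integral of a function along the trajectory up to time $T$ becomes a random variable. In this paper we consider $C^\infty$ flows on closed manifolds that preserve a smooth volume, and the initial point is distributed according to that volume. The central limit theorem (CLT) holds if the integrals, divided by a suitable factor $a_T$, become Gaussian as $T\to\infty$. The growth of $a_T$ reflects how well the flow remembers its past.

For Anosov flows the CLT holds with $a_T=\sqrt T$; this goes back to Sinai and Ratner \cite{Ra}. Some billiards with weak hyperbolicity require $\sqrt{T\ln T}$ instead \cite{BG,SV}. The factor $\sqrt T$ also occurs in systems of zero entropy \cite{DDKN,DFK,GB}. Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} found a flow with $a_T=T/\ln^{1/4}T$. In all these examples $a_T$ is regularly varying of index $1/2$ or $1$, and they asked \cite[Problem 5.10]{DDKN} which indices are possible in smooth systems. To our knowledge, no other index has been realized so far.

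The difficulty is to meet two requirements at once:\medskip

{\bf (A)} the limit law is Gaussian;\medskip

{\bf (B)} it holds for all smooth observables.\medskip

\noindent Without (A), other powers of $T$ are well known. They come with stable laws in intermittent maps \cite{Go} and in billiards with flat cusps \cite{JZ}, and with mixtures of Gaussian laws for random walks in random scenery \cite{KS}. Without (B), Burton and Denker \cite{BD} and Lacey \cite{La} showed that in any aperiodic system one can design a measurable observable with a Gaussian limit, and even with a fractional Brownian limit. Here we keep both (A) and (B).

Our starting point is an idea of Chernov and Zhang \cite{CZ}. They observed that a periodic billiard orbit running between two flat points of order $\beta$ is a trap with an adjustable power law. Near that orbit the quantity $w^2-2|x|^\beta$ ($x$ is the position and $w$ the angle) is nearly conserved. If its size is $h$, the trajectory is held for about $h^{-\kappa}$ collisions, where
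\begin{equation}\label{kappa}
   \kappa=\frac{\beta-2}{2\beta}.
\end{equation}
They sort the trajectories into cells according to the length of the stay, and they relate the way out of the trap to the way in by time reversal.

A trap alone does not produce a Gaussian limit with a new index, because once the long stays matter, the few longest ones dominate. So we use the trap in a different way. We attach to it a torus, which is translated by a fixed vector at every return. While a trajectory is held, automorphisms act on the torus. The first few reduce the apparent speed of the translation by a factor $h^\gamma$, where $\gamma>1$ is a parameter. The remaining $h^{-\kappa}$ or so leave that speed nearly unchanged but scramble the phase. Then a time reversed copy of the trap undoes all of them.

As a result, a smooth observable picks up about $h^{-\kappa}$ almost independent oscillations of amplitude $h$ and frequency $h^\gamma$. At time $T$ those with $h^\gamma\approx1/T$ matter most. There are many of them, so their sum is Gaussian, and its variance is about $T^2h^{2-\kappa}=T^{2H}$, where
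\begin{equation}\label{H}
    H=1-\frac{2-\kappa}{2\gamma}.
\end{equation}
Our main result confirms this for all $H\in(\kappa,1)$. In the limiting case $\beta=2$ the length of the stay is $\ln(1/h)$. Then the normalization acquires a factor $\sqrt{\ln T}$, and $H$ covers the whole interval $(0,1)$.

Several other ingredients have been used before. Cancelling a passage by its mirror image is Wilson's device \cite{Wi}. Skew products with hyperbolic fibers over a base of zero entropy are the main tool of \cite{DDKN,DFK}. The use of unit equations for commuting automorphisms comes from \cite{SW}, and its combination with cumulants from \cite{CC}. The series that we end up with resembles the Weierstrass--Mandelbrot process, whose convergence to fractional Brownian motion is studied in \cite{PT}.

\section{Statement of results}
\label{secSR}

We begin with definitions. Let $\Phi^t$ be a $C^\infty$ flow on a closed manifold $M$ preserving a smooth volume form, and let $\mu$ be the corresponding probability measure. For a real function $A$ on $M$ put
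$$
    I_T(A)=\int_0^T A\circ\Phi^t\,dt .
$$
Following \cite{DDKN}, we say that the flow satisfies the {\em CLT with normalization} $a_T$ if for every sufficiently smooth $A$ with $\int A\,d\mu=0$ the ratio $I_T(A)/a_T$ converges in law to a centered normal variable with some variance $\sigma^2(A)\ge0$, and $\sigma$ is not identically zero. The normalization is {\em regularly varying of index} $H$ if $a_{cT}/a_T\to c^H$ for every $c>0$.

The index must lie in $[0,1]$. Indeed, $|I_T(A)|\le\|A\|_\infty T$. Also, if $I_T(A)\to0$ in probability, then the identity $I_s=I_{T+s}-I_T\circ\Phi^s$ gives $I_s(A)=0$ for all $s$, so $A=0$.

The {\em fractional Brownian motion} $B_H$ with Hurst exponent $H\in(0,1)$ is the centered Gaussian process with continuous paths such that $B_H(0)=0$ and $B_H(t)-B_H(s)$ has variance $|t-s|^{2H}$.

\begin{theorem}\label{TmMain}
Let $\beta\ge2$ be an even integer, let $\kappa$ be given by (\ref{kappa}), and let $H\in(\kappa,1)$. Put
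$$
   a_T=T^H\sqrt{\ln T}\quad\text{if }\beta=2,\qquad\qquad
   a_T=T^H\quad\text{if }\beta>2 .
$$
There is a $C^\infty$ volume preserving flow on a closed connected $7$-manifold $M$ such that for every $A\in C^8(M)$ with $\int A\,d\mu=0$
\begin{equation}\label{main}
   \bigl(I_{Tt}(A)/a_T\bigr)_{0\le t\le1}\ \longrightarrow\ \sigma(A)\,B_H
   \qquad(T\to\infty)
\end{equation}
in law in the space $C[0,1]$. Here $\sigma(A)\ge0$, and $\sigma(A)>0$ for some $A\in C^\infty(M)$.
\end{theorem}

Thus $\beta=2$ realizes every index in $(0,1)$, and $\beta=4$ realizes the pure power $T^H$ for every $H\in(1/4,1)$.

\begin{corollary}\label{CrDiff}
For every $H\in(1/2,1)$ there is a $C^\infty$ volume preserving diffeomorphism $F$ of a closed $7$-manifold such that for every $A\in C^8$ with zero mean the linearly interpolated sums $n^{-H}\sum_{k<nt}A\circ F^k$ converge in law in $C[0,1]$ to $\sigma'(A)B_H$, and $\sigma'(A)>0$ for some $A\in C^\infty$.
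\end{corollary}

\noindent{\em Remark}. Since the index $1$ is realized in \cite{DDKN}, the only index that remains undecided for flows is $0$. Our method does not reach it, and it does not give diffeomorphisms with $H<1/2$. The flows of Theorem~\ref{TmMain} are special flows over translations of a torus, so the entropy of $\mu$ is zero.

\section{Construction of the flow}
\label{secC}

We fix $\beta$ and $H$ and define $\gamma$ by (\ref{H}); note that $\gamma>1$. Let $\IS=\IR/2\IZ$, and let $h(x)$ denote the distance from $x$ to $\IZ$. The letter $C$ stands for constants that may depend on the flow and on the observable.\medskip

\noindent{\em The trap}. In the plane with the area form $ds\wedge dw$ consider
$$
   E=\tfrac12(w^2-s^\beta),\qquad
   V=w\,\partial_s+\tfrac\beta2\,s^{\beta-1}\partial_w .
$$
The field $V$ preserves the area and the function $E$, and its only zero is the origin $o$. The cross-shaped region $\{|s|\le1,\ |E|\le1/4\}$ is bounded by two entry segments, two exit segments and four trajectories. Each of the four segments carries flux $1/2$.

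For each exit segment, join the two boundary trajectories that end on it by a strip of parallel trajectories with total flux $1/2$. We choose the time needed to cross the strip as a smooth positive function of the trajectory that continues the crossing time in the cross. The result is a pair of pants $P_\beta$ with a smooth area preserving field $V$, which enters through one boundary circle and leaves through the other two.

We label the trajectories by the flux coordinate $x\in\IS$ on the entry circle, so that the two incoming separatrices have labels $0$ and $1$. The labels in $(0,1)$ fill the first exit circle, and those in $(1,2)$ fill the second. In the cross $h(x)=|E|$. Let $L_\beta(x)$ be the time needed to cross $P_\beta$, and put
$$
   \Lambda(p)=1+|p|\quad\text{if }\beta=2,\qquad\qquad
   \Lambda(p)=e^{\kappa p}\quad\text{if }\beta>2 .
$$

\begin{lemma}\label{LmTrap}
Let $\xi(t,x)$, $0\le t\le L_\beta(x)$, be the trajectory with label $x\notin\IZ$, traversed in either of the two directions, and let $h=h(x)$.

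{\rm (a)} As $x$ approaches $\{0,1\}$ from one of the four sides $i=1,\dots,4$,
$$
   L_2(x)=\ln(2/h)+o(1),\qquad
   L_\beta(x)=\bigl(k_i+o(1)\bigr)\,\Lambda\bigl(\ln(2/h)\bigr),
$$
where $k_i>0$, and $k_i=1$ if $\beta=2$.

{\rm (b)} For every neighborhood of $o$ there is $C$ such that $\xi(t,x)$ lies in that neighborhood whenever $C<t<L_\beta(x)-C$.

{\rm (c)} We have
$$
   |L_\beta'(x)|+\int_0^{L_\beta(x)}|\partial_x\xi(t,x)|\,dt\le C\,L_\beta(x)/h .
$$
\end{lemma}

\proof Only the trajectories in the cross need attention. The crossing time is the integral of $(s^\beta+2E)^{-1/2}$ over $[-1,1]$ if $E>0$, and twice its integral over $[|2E|^{1/\beta},1]$ if $E<0$. The substitution $s=|2E|^{1/\beta}s'$ gives (a).

If $|E|$ is small compared with $\delta^\beta$, the trajectory moves from $|s|=1$ to $|s|=\delta$ in a time bounded in terms of $\delta$, and likewise on the way out. For the other values of $E$ the whole crossing time is bounded. This gives (b).

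For (c) we use the field $Z=\frac s\beta\,\partial_s+\frac w2\,\partial_w$, which satisfies $ZE=E$ and $[Z,V]=\kappa V$. Since $dE(\partial_x\xi)=\pm1$, along the trajectory we can write
$$
   E\,\partial_x\xi=\pm\bigl(Z+c(t)V\bigr),
$$
and $c(0)$ is bounded. The left hand side is invariant under the linearized flow, hence $|\dot c|=\kappa$. Therefore $|\partial_x\xi|\le Ch^{-1}(1+L_\beta|V|)$. The integral $\int|V|\,dt$ is the length of the trajectory, which is bounded. This estimates the second term in (c). The first is estimated by the value of $|\partial_x\xi|$ at the exit, where $V$ is transversal to the boundary. \qed\medskip

\noindent{\em The torus}. Let $\cO\subset\IR$ be the ring of integers of a totally real cubic field. By Dirichlet's theorem it contains two multiplicatively independent units $\eps_1,\eps_2$. After squaring them we may assume that they are positive and have norm one. For $j\in\IZ^2$ we write $\eps^j=\eps_1^{j_1}\eps_2^{j_2}$.

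We regard $\IT^3$ as the dual group of $\cO\cong\IZ^3$ and denote its characters by $e_m$, $m\in\cO$. The formula
$$
   e_m\circ G^j=e_{m\eps^j}
$$
defines commuting automorphisms $G^j=G_1^{j_1}G_2^{j_2}$ of $\IT^3$ with determinant one. For $\zeta\in\IR$ let $y_\zeta\in\IT^3$ be the point with $e_m(y_\zeta)=e^{2\pi i\zeta m}$ for all $m$. We write $|m|$ for the absolute value of the real number $m$, and $\|m\|$ for one plus the length of the corresponding vector in $\IZ^3$. The product of $m\ne0$ and its two conjugates is a nonzero integer, so
\begin{equation}\label{Liou}
   |m|\ge C^{-1}\|m\|^{-2}\qquad(m\neq0).
\end{equation}

Define a linear form on $\IR^2$ by $p(u)=-\gamma^{-1}(u_1\ln\eps_1+u_2\ln\eps_2)$, so that
\begin{equation}\label{epsj}
    \eps^j=e^{-\gamma p(j)} .
\end{equation}
Choose vectors $\ba,\bb$ with $p(\ba)=1$, $p(\bb)=0$ and $|\det(\ba,\bb)|=1$, and write $u=p(u)\ba+q(u)\bb$. The direction of $\bb$ is irrational, because $\eps_1$ and $\eps_2$ are independent. Finally, let $Y$ be the closed $5$-manifold obtained from $\IR^2\times\IT^3$ by the identifications
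$$
   (u+j,y)\sim(u,G^jy),\qquad j\in\IZ^2 .
$$
Constant vectors in the $u$-plane define volume preserving fields on $Y$.\medskip

\noindent{\em The blocks}. Let $\Sigma=\IS^3\times\IT^3$, with coordinates $z=(x,\theta,y)$, where $\theta=(\theta_1,\theta_2)$, and with the Haar probability measure $\nu$. We attach four blocks to $\Sigma$, one after another. The first two only serve to turn a part of $\Sigma$ into $\IS\times Y$.

{\em Block 1}. Take the product of $P_2$, whose label is now called $\theta_1$, with the torus carrying $x,\theta_2,y$, and equip it with the field $V$. The two outgoing separatrices and the point $o$ form an arc joining the exit circles of $P_2$. Cut the product along this arc and reglue it by $G_1$. The entry of the block is still $\Sigma$. Its first exit consists of the points with $\theta_1\in[0,1]$, and we choose the direction of the regluing so that there $(\theta_1=1,y)$ is identified with $(\theta_1=0,G_1y)$.

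{\em Block 2}. This block is attached to the first exit of Block 1 and is built in the same way, with $\theta_2$ and $G_2$ in place of $\theta_1$ and $G_1$. This is possible because $G_1$ and $G_2$ commute. Its first exit is $\IS\times Y$, where $\IS$ carries $x$ and the square $\theta\in[0,1]^2$ is a fundamental domain for $u$.

{\em Block 3} is $P_2\times Y$, with label $x$ and field $V+\ba$. It is attached to the first exit of Block 2.

{\em Block 4} is $P_\beta\times Y$, with label $x$ and field $-V+\bb$. Its two entry components are attached to the two exits of Block 3 by the identity in the coordinates $(x,u,y)$.

The union $W$ of these blocks has one entry, $\Sigma$, and three exits. Let $W'$ be a second copy of $W$ with the vector field reversed. We attach $W'$ to $W$ along the three exits by the identity. The remaining boundary component of $W'$ is a copy of $\Sigma$, and we attach it to the entry of $W$ by the translation
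$$
    R(x,\theta,y)=\bigl((x,\theta)+2\omega,\ y+y_\zeta\bigr).
$$
The parameters $\omega\in[0,1]^3$ and $\zeta\in[1,2]$ will be chosen later.

In each block the field preserves the product volume and is transversal to the boundary, and every attaching map preserves the flux. We use the flow itself to define collars of the boundaries. In these collars the field is $\partial_t$ and the volume form is the product of $dt$ and the flux. So we obtain a $C^\infty$ volume preserving flow $\Phi^t$ on a closed connected $7$-manifold $M$, in which every block is smoothly embedded.

A trajectory starting at $z\in\Sigma$ with $x,\theta_1,\theta_2\notin\IZ$ crosses $W$ and then retraces its path in $W'$. Such trajectories fill $M$ up to a null set. Hence the first return map to $\Sigma$ is $R$, and the return time is
\begin{equation}\label{roof}
   r=2L_2(\theta_1)+2\cdot1_{(0,1)}(\theta_1)\,L_2(\theta_2)
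     +2\cdot1_{(0,1)^2}(\theta)\,\bigl(L_2(x)+L_\beta(x)\bigr).
\end{equation}
It is integrable and does not depend on $y$. We put $\bar r=\int r\,d\nu$.

\section{Proof of the main Theorem}
\label{secPMT}

We pass to the return map. For $A\in C^8(M)$ let
$$
   \bar A(z)=\int_0^{r(z)}A(\Phi^tz)\,dt ,
$$
so that $\int\bar A\,d\nu=\bar r\int A\,d\mu$. For a function $f$ on $\Sigma$ we write $S_kf=f+f\circ R+\dots+f\circ R^{k-1}$.

Let $A^+$ be the sum of the restrictions of $A$ to $W$ and $W'$, regarded as a function on $W$. By time reversal, $\bar A$ is the integral of $A^+$ along the passage through $W$. In Blocks 1 and 2 the trajectory does not meet the cuts, so $y$ stays constant. In Blocks 3 and 4 we lift it from $Y$ to $\IR^2\times\IT^3$. Then $y$ is again constant, and $u$ equals $\theta+t\ba$ in Block 3 and $\theta+L_2(x)\ba+t\bb$ in Block 4, where $t$ is the time since entering the block.

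Next we divide the passage into cells according to the automorphism that has been accumulated. Fix a nonnegative $\varphi\in C_c^\infty(\IR^2)$ with $\sum_j\varphi(u-j)=1$. In Blocks 3 and 4 put $B(\xi,u,y)=\varphi(u)A^+(\xi,u,y)$. Then
$$
   A^+(\xi,u,y)=\sum_{j\in\IZ^2}B(\xi,u-j,G^jy).
$$
Expand $B=\sum_mB_m(\xi,u)e_m(y)$. The coefficients $B_m$ have a common compact support, they are bounded by $C\|m\|^{-8}$, and their derivatives up to order three are bounded by $C\|m\|^{-5}$. We obtain
\begin{equation}\label{cells}
   \bar A(x,\theta,y)=\sum_{m\in\cO}\sum_{j\in\IZ^2}f_{m,j}(x,\theta)\,e_{m\eps^j}(y).
\end{equation}
Here Blocks 1 and 2 contribute to the terms with $j=0$ only. Blocks 3 and 4 contribute to $f_{m,j}$ only for $\theta\in(0,1)^2$, and their contributions are
\begin{equation}\label{block3}
   \int_0^{L_2(x)}B_m\bigl(\xi(t,x),\theta+t\ba-j\bigr)\,dt
\end{equation}
and
\begin{equation}\label{block4}
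   \int_0^{L_\beta(x)}B_m\bigl(\xi(t,x),\theta+L_2(x)\ba+t\bb-j\bigr)\,dt ,
\end{equation}
with $B_m$ and $\xi$ taken from the respective block. In particular,
\begin{equation}\label{fsum}
   \sum_j|f_{m,j}|\le C\|m\|^{-8}\,r .
\end{equation}

Let $c_{m,j}$ be the mean of $f_{m,j}$ over $\IS^3$. We single out the slowly oscillating part of $\bar A$, namely
$$
   \Psi(y)=\sum_{0<|m\eps^j|\le1/4}c_{m,j}\,e_{m\eps^j}(y).
$$
The series converges absolutely by (\ref{fsum}), and its sum is real. We also put
\begin{equation}\label{bn}
   p_n=\gamma^{-1}\ln n,\qquad b_n=n\,e^{-p_n}\Lambda(p_n)^{1/2}.
\end{equation}
By (\ref{H}), the ratio $b_n/a_n$ converges to a positive constant. The theorem rests on two facts.

\begin{proposition}\label{PrErr}
For almost every $(\omega,\zeta)$ the following holds. For every $A\in C^8(M)$ and all $n\ge4$
$$
   \int\max_{k\le n}\Bigl|S_k\bar A-k\int\bar A\,d\nu-S_k\Psi\Bigr|\,d\nu\le C\,n^\kappa\ln^9n .
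$$
\end{proposition}

\begin{proposition}\label{PrGauss}
Let $\zeta\in[1,2]$ and $A\in C^8(M)$, and let $y$ be uniformly distributed on $\IT^3$. Then the linearly interpolated processes $b_n^{-1}S_{nt}\Psi$, $0\le t\le1$, converge in law in $C[0,1]$ to $\sigma_0(A)B_H$. For some $A\in C^\infty(M)$ with zero mean, $\sigma_0(A)>0$.
\end{proposition}

We prove them in the next two sections, and first derive our results from them.\medskip

\noindent{\em Proof of Theorem~\ref{TmMain}}. Fix $(\omega,\zeta)$ as in Proposition~\ref{PrErr}, and let $\int A\,d\mu=0$. A $\mu$-distributed point has the form $\Phi^sz$, where $z$ has the law $\nu'=(r/\bar r)\,\nu$ and $0\le s<r(z)$. Let $n=\lceil T/\bar r\rceil$. For $t\le T$ and $k=\lfloor t/\bar r\rfloor$ we have
$$
   \bigl|I_t(A)(\Phi^sz)-S_k\bar A(z)\bigr|
   \le\|A\|_\infty\bigl(2r(z)+\bar r+|S_kr(z)-k\bar r|\bigr).
$$
Apply Proposition~\ref{PrErr} to $A$ and to the constant function $1$. For the latter the induced function is $r$, and $\Psi=0$. Since $H>\kappa$, we conclude that
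$$
   a_T^{-1}\sup_{t\le T}\bigl|I_t(A)-S_{\lfloor t/\bar r\rfloor}\Psi\bigr|\to0
$$
in probability. Here we used that convergence in $\nu$-measure implies convergence in $\nu'$-measure. As $r$ does not depend on $y$, the coordinate $y$ is uniformly distributed under $\nu'$. Now Proposition~\ref{PrGauss} gives (\ref{main}) with $\sigma(A)=\sigma_0(A)\lim b_n/a_T$. \qed\medskip

From now on we use the notation
$$
   D_n(\lambda)=\sum_{k=0}^{n-1}e^{2\pi ik\lambda},\qquad
   \Delta_n(\lambda)=\min\{n,1/h(\lambda)\}.
$$
Clearly $|D_k(\lambda)|\le\Delta_n(\lambda)$ for $k\le n$. The integrals of $\Delta_n$ and $\Delta_n^2$ over a period are at most $C\ln n$ and $Cn$, respectively, for $n\ge2$.\medskip

\noindent{\em Proof of Corollary~\ref{CrDiff}}. Take the flow with $\beta=4$. We show that $F=\Phi^\tau$ works for almost every $\tau\in[1,2]$.

Let $\rho_A$ be the spectral measure of $A$ for the flow, and let $\{A_i\}$ be an orthonormal basis of the Sobolev space $W^{4,2}(M)$. Since $4>7/2$, we have $\sum\|A_i\|_{L^2}^2<\infty$, so the measure $\rho=\sum\rho_{A_i}$ is finite. By the Cauchy--Schwarz inequality, $\rho_A\le\|A\|^2_{W^{4,2}}\,\rho$.

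The function $A_\tau=A-\tau^{-1}I_\tau(A)$ is obtained from $A$ by a spectral multiplier bounded by $C\min\{1,|\lambda|\}$. Hence
$$
   \Bigl\|\sum_{k<n}A_\tau\circ F^k\Bigr\|_{L^2}^2\le C\,J_n(\tau),\qquad
   J_n(\tau)=\int\Delta_n(\tau\lambda)^2\min\{1,\lambda^2\}\,d\rho(\lambda).
$$
For $|\lambda|\le1/4$ the integrand is at most one. For $|\lambda|>1/4$ its integral over $\tau\in[1,2]$ is at most $Cn$. So $\sum_iJ_{2^i}(\tau)/(2^ii^2)$ is finite for almost every $\tau$. Since $J_n$ increases with $n$, for such $\tau$ we get $J_n\le Cn\ln^2n$.

Splitting each partial sum into dyadic blocks, we find that the maximum of the first $n$ partial sums of $A_\tau\circ F^k$ has $L^2$ norm at most $C\sqrt n\,\ln^2n=o(n^H)$. Thus $\sum_{i<k}A\circ F^i$ may be replaced by $\tau^{-1}I_{k\tau}(A)$, and Theorem~\ref{TmMain} applies. \qed

\section{Proof of Proposition~\ref{PrErr}}
\label{secErr}

First we remove the longest passages. Let $U_n\subset\IS^3$ be the set where $h(x)$, $h(\theta_1)$ and $h(\theta_2)$ are all at least $1/n$. It consists of eight cubes with sides between $1/2$ and $1$. By (\ref{roof}) and Lemma~\ref{LmTrap}(a),
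$$
   \int_{\IS^3\setminus U_n}r\le C\,n^{\kappa-1}\ln n .
$$
Replace every $f_{m,j}$ by $f_{m,j}1_{U_n}$, and every $c_{m,j}$ by the new mean. By (\ref{fsum}), this changes $\bar A$, its integral and $\Psi$ by at most $Cn^{\kappa-1}\ln n$ in $L^1(\nu)$. So the quantity to be estimated changes by at most $Cn^\kappa\ln n$, and it is enough to treat the truncated functions.

Let $\hat f_{m,j}(l)$, $l\in\IZ^3$, be the Fourier coefficients of $f_{m,j}1_{U_n}$, and let $\Pi(l)=\prod_{i=1}^3(1+|l_i|)$.

\begin{lemma}\label{LmFourier}
There are numbers $V_{j,n}\ge0$, nondecreasing in $n$ and independent of $A$, $\omega$ and $\zeta$, such that
$$
   |\hat f_{m,j}(l)|\le C\,\frac{V_{j,n}}{\|m\|^{5}\,\Pi(l)},\qquad\quad
   \sum_jV_{j,n}\le C\,n^\kappa\ln^3n .
$$
\end{lemma}

\proof On an interval of length between $1/2$ and $1$, the supremum of a function is at most twice the sum of its $L^1$ norm and the $L^1$ norm of its derivative. So integration by parts in each of the three variables gives
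$$
   |\hat f_{m,j}(l)|\le\frac{C}{\Pi(l)}\sum_{\alpha\in\{0,1\}^3}\int_{U_n}|\partial^\alpha f_{m,j}| .
$$

Consider the term (\ref{block4}). The $\theta$-derivatives fall on $B_m$ only. Let $\chi_j(t,x)$ be the indicator of the event that $\theta+L_2(x)\ba+t\bb-j$ lies in the support of $\varphi$ for some $\theta\in[0,1]^2$. Then every derivative $\partial^\alpha$ of (\ref{block4}) is bounded by $C\|m\|^{-5}$ times
$$
   |L_\beta'(x)|\,\chi_j\bigl(L_\beta(x),x\bigr)
   +\int_0^{L_\beta(x)}\bigl(1+|\partial_x\xi|+|L_2'(x)|\bigr)\,\chi_j(t,x)\,dt .
$$
Since $\sum_j\chi_j\le C$, Lemma~\ref{LmTrap}(c) shows that the sum of these majorants over $j$ is at most $CL_2(x)L_\beta(x)/h(x)$.

The term (\ref{block3}) is treated in the same way and gives $CL_2(x)/h(x)$. In Blocks 1 and 2 the path in $P_2$ depends only on $\theta_1$ and $\theta_2$, respectively, so these blocks give $CL_2(\theta_i)/h(\theta_i)$.

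Let $V_{j,n}$ be the integral over $U_n$ of the sum of the majorants for the cell $j$. The bound on $\sum_jV_{j,n}$ follows from Lemma~\ref{LmTrap}(a). \qed\medskip

Now expand the truncated series (\ref{cells}) in $l$. The term with indices $(l,m,j)$ is an eigenfunction of $R$ with eigenvalue $\exp2\pi i(l\cdot\omega+\zeta m\eps^j)$. The terms with $l=0$ and $|m\eps^j|\le1/4$ add up to $\int\bar A\,d\nu+\Psi$. We must estimate all the others.

For fixed $m$ and $j$, the terms with $\max|l_i|>n^2$ form a function whose $L^2$ norm is at most $C\|m\|^{-5}V_{j,n}/n$. The maximum of its first $n$ ergodic sums has $L^1$ norm at most $n$ times as large. So all such terms together contribute at most $Cn^\kappa\ln^3n$.

The ergodic sums of the remaining terms, up to time $n$, are bounded everywhere by $CQ_n$, where
$$
   Q_n=\sum_{m,j}\ \sideset{}{'}\sum_{\max|l_i|\le n^2}
   \frac{V_{j,n}}{\|m\|^{5}\,\Pi(l)}\,\Delta_n(l\cdot\omega+\zeta m\eps^j)
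$$
and the prime means that $l=0$ is omitted when $|m\eps^j|\le1/4$. Note that $Q_n$ does not depend on $A$.

Let $(\omega,\zeta)$ be uniformly distributed on $[0,1]^3\times[1,2]$. If $l\ne0$, the argument of $\Delta_n$ is uniformly distributed modulo one. If $l=0$ and $|m\eps^j|>1/4$, its distribution modulo one has a uniformly bounded density. In both cases the mean of $\Delta_n$ is at most $C\ln n$. The sum of $1/\Pi(l)$ over our range is at most $C\ln^3n$, so the mean of $Q_n$ is at most $Cn^\kappa\ln^7n$.

Hence $\sum_iQ_{2^i}/(2^{i\kappa}i^9)$ is finite for almost every $(\omega,\zeta)$. As $Q_n$ increases with $n$, for these parameters $Q_n\le Cn^\kappa\ln^9n$. This proves Proposition~\ref{PrErr}. \qed

\section{Proof of Proposition~\ref{PrGauss}}
\label{secGauss}

We first find the coefficients $c_{m,j}$. We abbreviate $p=p(j)$ and $q=q(j)$. For $v\in\IR$ put
\begin{equation}\label{gm}
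   g_m(v)=\frac14\sum_{i=1}^4\ \iint\limits_{0<v<k_ie^{\kappa\ell}}e^{-\ell}
   \int_{[0,1]^2}B_m(o,\theta+\ell\ba+t\bb)\,d\theta\,dt\,d\ell ,
\end{equation}
where $(\ell,t)$ runs over the indicated part of $\IR^2$ and $B_m$ is taken from Block 4. The function $g_m$ is bounded, has compact support, and is continuous except possibly at $v=0$ and $v=1$.

\begin{lemma}\label{LmCoef}
We have $c_{m,j}=0$ unless $p\ge-C$ and $-C\le q\le C\Lambda(p)$, and
$$
   |c_{m,j}|\le C\|m\|^{-8}e^{-p}.
$$
If $p\to\infty$ and $q/\Lambda(p)\to v\notin\{0,1\}$, then $e^pc_{m,j}\to g_m(v)$.
\end{lemma}

\proof In (\ref{block3}) and (\ref{block4}) the integrand is nonzero only on a time interval of bounded length. The term (\ref{block3}) vanishes unless $|q|\le C$ and $-C\le p\le L_2(x)+C$. The term (\ref{block4}) vanishes unless $|L_2(x)-p|\le C$ and $-C\le q\le L_\beta(x)+C$. By Lemma~\ref{LmTrap}(a), in both cases the relevant $x$ form a set of measure at most $Ce^{-p}$, and in the second case $L_\beta(x)\le C\Lambda(p)$. This proves the first two claims.

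In the last claim $|q|\to\infty$, so only (\ref{block4}) contributes. On the $i$th side substitute $h(x)=2e^{-p-\ell}$, and replace $t$ by $q+t$. The measure $dx\,d\theta/8$ becomes $\frac14e^{-p}e^{-\ell}d\ell\,d\theta$, and the integrand vanishes unless $\ell$ and $t$ are bounded. By Lemma~\ref{LmTrap}(a),
$$
   L_2(x)=p+\ell+o(1),\qquad L_\beta(x)/\Lambda(p)\to k_ie^{\kappa\ell}.
$$
If $0<v<k_ie^{\kappa\ell}$, then both $q+t$ and $L_\beta(x)-q-t$ tend to $+\infty$, and $\xi(q+t,x)\to o$ by Lemma~\ref{LmTrap}(b). If $v<0$ or $v>k_ie^{\kappa\ell}$, then $q+t$ eventually lies outside $[0,L_\beta(x)]$. The equality $v=k_ie^{\kappa\ell}$ holds for at most one $\ell$ when $\beta>2$, and never when $\beta=2$. The claim follows by dominated convergence. \qed\medskip

We can write
$$
   S_n\Psi=\sum_{m\ne0}\sum_jw_{m,j}(n)\,e_{m\eps^j},
$$
where $w_{m,j}(n)=c_{m,j}D_n(\zeta m\eps^j)$ if $|m\eps^j|\le1/4$, and $w_{m,j}(n)=0$ otherwise. The next lemma shows that the cells with $p$ near $p_n$ dominate, while no single cell does.

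\begin{lemma}\label{LmSize}
There is $c>0$ such that for all $n\ge1$, $m\ne0$ and $K\ge0$
\begin{equation}\label{l2}
   \sum_{j\colon|p-p_n|\ge K}|w_{m,j}(n)|^2\le Ce^{-cK}\|m\|^{-12}\,b_n^2 ,
\end{equation}
\begin{equation}\label{linf}
   \max_j|w_{m,j}(n)|\le C\,b_n\,\Lambda(p_n)^{-1/2}.
\end{equation}
\end{lemma}

\proof Let $\eta=p-p_n$. For $|\lambda|\le1/2$ we have $|D_n(\lambda)|\le\min\{n,1/|\lambda|\}$. So (\ref{Liou}), (\ref{epsj}) and Lemma~\ref{LmCoef} give
$$
   |w_{m,j}(n)|\le C\|m\|^{-6}\,ne^{-p_n}\,e^{-\eta}\min\{1,e^{\gamma\eta}\}.
$$
Since $\gamma>1$, this implies (\ref{linf}). For $k\in\IZ$, the number of $j$ with $c_{m,j}\ne0$ and $\eta\in[k,k+1]$ is at most
$$
   C\Lambda(p_n+k)\le C\Lambda(p_n)(1+|k|)e^{\kappa k}.
$$
Their contribution to (\ref{l2}) is therefore at most $C\|m\|^{-12}b_n^2(1+|k|)$ times $e^{-(2-\kappa)k}$ for $k\ge0$, and times $e^{(2\gamma-2+\kappa)k}$ for $k<0$. As $2\gamma-2+\kappa=2\gamma H>0$, we obtain (\ref{l2}). \qed\medskip

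Next we show that the characters $e_{m\eps^j}$ are almost independent. We need the following case of the theorem on unit equations \cite[Theorem 1.1]{ESS}. Given nonzero $m_1,\dots,m_d\in\cO$, the equation
$$
   m_1\eps^{j^{(1)}}+\dots+m_d\,\eps^{j^{(d)}}=0
$$
has only finitely many solutions in which no proper nonempty subsum vanishes, up to a common shift of $j^{(1)},\dots,j^{(d)}\in\IZ^2$.

\begin{lemma}\label{LmCum}
Let $\cF\subset\cO\setminus\{0\}$ be finite and $d\ge2$. For absolutely summable coefficients $w_{m,j}$, the $d$th cumulant of $\sum_{m\in\cF}\sum_jw_{m,j}e_{m\eps^j}$ is bounded in modulus by $C_{\cF,d}\sum|w_{m,j}|^d$. Furthermore, for even $d$ and all $m\ne0$
\begin{equation}\label{Khin}
   \Bigl\|\sum_jw_je_{m\eps^j}\Bigr\|_{L^d}\le C_d\Bigl(\sum_j|w_j|^2\Bigr)^{1/2},
\end{equation}
where $C_d$ does not depend on $m$.
\end{lemma}

\proof Consider $d$ characters with indices $m_i\eps^{j^{(i)}}$, where $m_i\in\cF$. Call a set $I\subset\{1,\dots,d\}$ null if the indices with $i\in I$ add up to zero. The product of the corresponding characters has mean one if $I$ is null, and zero otherwise. Every null set is a disjoint union of minimal ones. By the quoted theorem, the points $j^{(i)}$ in a minimal null set lie within a distance $C_0=C_0(\cF,d)$ of each other.

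Suppose that the set of all $d$ points $j^{(i)}$ has diameter greater than $dC_0$. Then it splits into two groups at distance greater than $C_0$. A set $I$ is null if and only if its intersections with both groups are null. So the joint moments factorize, and the joint cumulant vanishes. In all cases the joint cumulant is bounded by a constant depending on $d$. The first claim now follows from multilinearity and H\"older's inequality.

For $\cF=\{m,-m\}$ the null sets do not depend on $m$, so neither do the constants. Express the $d$th absolute moment in (\ref{Khin}) through joint cumulants of the sum and its complex conjugate. Those of order one vanish, and those of order $k\ge2$ are bounded by $C\sum|w_j|^k\le C(\sum|w_j|^2)^{k/2}$. This gives (\ref{Khin}). \qed\medskip

For a finite set $\cF=-\cF\subset\cO\setminus\{0\}$ let $\Psi_\cF$ be the part of the series $\Psi$ with $m\in\cF$. It is a real function with zero mean.

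\begin{lemma}\label{LmVar}
The ratio $\|S_n\Psi_\cF\|_{L^2}^2/b_n^2$ converges to a finite limit $\sigma_\cF^2$.
\end{lemma}

\proof The characters $e_{m\eps^j}$ and $e_{m'\eps^{j'}}$ are orthogonal unless $m'=m\eps^k$ and $j'=j-k$ for some $k\in\IZ^2$, which is then determined by $m$ and $m'$. So the squared norm is a finite sum, over such pairs $m,m'\in\cF$, of the expressions
\begin{equation}\label{pair}
   \sum_{j\colon|m\eps^j|\le1/4}c_{m,j}\,\overline{c_{m',j-k}}\;|D_n(\zeta m\eps^j)|^2 .
\end{equation}
By (\ref{l2}) and the Cauchy--Schwarz inequality, the terms with $|p-p_n|>K$ contribute at most $Ce^{-cK}b_n^2$. For the other terms we use the variables
$$
   \eta=p-p_n\in[-K,K],\qquad v=q/\Lambda(p_n).
$$
By Lemma~\ref{LmCoef}, $v$ is bounded on the nonzero terms.

The direction of $\bb$ is irrational, so the linear flow along $\bb$ on $\IR^2/\IZ^2$ is uniquely ergodic. Hence the number of lattice points in a parallelogram with a fixed side parallel to $\ba$ and a long side parallel to $\bb$ is asymptotic to its area, uniformly in its position. In other words, the points $(\eta,v)$, each with weight $1/\Lambda(p_n)$, become distributed according to Lebesgue measure as $n\to\infty$.

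Next, $\Lambda(p)/\Lambda(p_n)\to e^{\kappa\eta}$, and $n\zeta m\eps^j=\zeta me^{-\gamma\eta}$ by (\ref{epsj}). Thus $|D_n|^2/n^2$ converges uniformly to
$$
   \Theta_m(\eta)=\biggl(\frac{\sin(\pi\zeta me^{-\gamma\eta})}{\pi\zeta me^{-\gamma\eta}}\biggr)^2 .
$$
The terms of (\ref{pair}), divided by $n^2e^{-2p_n}$, are bounded. By Lemma~\ref{LmCoef} they converge locally uniformly off finitely many curves in the $(\eta,v)$-plane, and their limit is continuous there. We let $n\to\infty$ and then $K\to\infty$. It follows that (\ref{pair}), divided by $b_n^2$, converges to
\begin{equation}\label{limit}
   \iint e^{p(k)-2\eta}\,g_m\bigl(ve^{-\kappa\eta}\bigr)\,
   \overline{g_{m'}\bigl(ve^{\kappa p(k)-\kappa\eta}\bigr)}\;\Theta_m(\eta)\,dv\,d\eta .
\end{equation}
This integral converges absolutely, since $\kappa<2$ and $2\gamma-2+\kappa>0$. \qed\medskip

We are ready to prove convergence. The sums $X_k=S_k\Psi_\cF$ have stationary increments, so
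$$
   2\int X_kX_l=\|X_k\|_{L^2}^2+\|X_l\|_{L^2}^2-\|X_{|k-l|}\|_{L^2}^2 .
$$
The sequence $b_n$ is regularly varying of index $H$. Hence, by Lemma~\ref{LmVar}, the covariances of $X_{\lfloor nt\rfloor}/b_n$ converge to those of $\sigma_\cF B_H$.

Consider a fixed linear combination of these variables at finitely many times $t$. By Lemma~\ref{LmSize}, its coefficients are bounded in $\ell^2$ and tend to zero uniformly, because $\Lambda(p_n)\to\infty$. By Lemma~\ref{LmCum}, all its cumulants of order at least three tend to zero. Thus the finite dimensional distributions of $X_{\lfloor nt\rfloor}/b_n$ converge to those of $\sigma_\cF B_H$.

By (\ref{l2}) with $K=0$ and (\ref{Khin}), for every even $d$ and all $n$
\begin{equation}\label{tail}
   \|S_n\Psi-S_n\Psi_\cF\|_{L^d}\le C\,b_n\sum_{m\notin\cF}\|m\|^{-6}.
\end{equation}
The last series converges, as $\cO\cong\IZ^3$. So $\sigma_\cF$ has a limit $\sigma_0(A)$ as $\cF$ exhausts $\cO\setminus\{0\}$, and the finite dimensional distributions of $S_{\lfloor nt\rfloor}\Psi/b_n$ converge to those of $\sigma_0(A)B_H$.

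To prove tightness, take $\cF=\emptyset$ in (\ref{tail}). For $0\le k<l\le n$ we get
$$
   b_n^{-1}\|S_l\Psi-S_k\Psi\|_{L^d}\le C\,b_{l-k}/b_n\le C\Bigl(\frac{l-k}n\Bigr)^H .
$$
With $d>1/H$ this is Kolmogorov's criterion for the interpolated processes.

It remains to exhibit an observable with $\sigma_0(A)>0$. Let $\psi\ge0$ be a smooth function on $P_\beta$ that vanishes near the boundary and equals one at $o$. On Block 4 of $W$ put
$$
   A(\xi,u,y)=\psi(\xi)\sum_{j\in\IZ^2}\varphi(u-j)\,{\rm Re}\,e_{\eps^j}(y),
$$
and put $A=0$ on the rest of $M$, including $W'$. This formula respects the identifications in $Y$, so $A\in C^\infty(M)$. Its mean is zero.

Only finitely many $B_m$ are nonzero, so $\Psi=\Psi_\cF$ for some finite $\cF$. All $B_m$ are nonnegative, and $B_1(o,u)=\varphi(u)^2/2$. By (\ref{gm}), all $g_m$ are nonnegative and $g_1$ is positive for small $v>0$. Hence every term (\ref{limit}) is nonnegative, and the term with $m=m'=1$ is positive. Therefore $\sigma_0(A)>0$, which completes the proof of Proposition~\ref{PrGauss}. \qed

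\end{document}
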